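\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{\bf Theorem}[section]

\newcommand{\pair}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\vd}{\,\vdash\,}

\begin{document}

\title{On the sign formula for the skew Robinson-Schensted correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Sj\"ostrand found a formula that relates the signs of the input and
  the output of Sagan and Stanley's skew Robinson-Schensted correspondence.
  We give a short proof directly from the definition of the algorithm.
  Each stage of the algorithm determines a permutation, each bump
  multiplies this permutation by a transposition, and the number of bumps
  depends only on the shapes.

  The non-skew formula of Reifegerste and Sj\"ostrand is not used;
  it comes out as a special case.
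\end{abstract}


\maketitle
\markboth{THE SIGN FORMULA FOR THE SKEW RS-CORRESPONDENCE}
{THE SIGN FORMULA FOR THE SKEW RS-CORRESPONDENCE}

\section{Introduction}
\noindent
The rows of a standard Young tableau, written one after another from the top
down, form a permutation, whose sign is called the {\em sign} of the tableau.
Adding these signs over all standard tableaux of one shape gives the
{\em sign-imbalance} of the shape.

A.~Reifegerste \cite{reifegerste} and J.~Sj\"ostrand \cite{sjo1}
independently determined how signs behave under the Robinson-Schensted (RS)
correspondence. Reifegerste reduces the question to involutions by means of
Knuth transformations, while Sj\"ostrand follows the inversions through each
insertion. In \cite{sjo2} Sj\"ostrand extended the formula to the skew
RS-correspondence of B.~Sagan and R.~Stanley \cite{saganstanley}, and this
extension is our subject. His proof computes the change of sign of both
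tableaux along a bumping path, once for external and once for internal
insertion. A further inversion count then identifies the accumulated
correction terms.

J.~S.~Kim \cite[section~5]{kim}, working with growth diagrams and taking the
non-skew formula as known, extended the result to pairs of tableaux with
different inner shapes. T.~Lam gave two other proofs of its chief consequence,
an identity for squared sign-imbalances: one for even sizes by the skew domino
Cauchy identity \cite{lam1}, and one by signed differential posets \cite{lam2}.
These establish the summed identity rather than the formula for an individual
pair of tableaux.

In the proof below we never compute the sign of an intermediate tableau.
We follow a single permutation, on which every bump acts as a transposition.
This removes the inversion counts, and it treats both kinds of insertion at
once. I have not seen this observation elsewhere, but three of the devices
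around it are known. Letting the recording entries travel from their old cells
to their new ones is part of Sj\"ostrand's bookkeeping
\cite[section~5]{sjo2}. External insertion is viewed as insertion from a
row~$0$ by S.~Assaf and P.~McNamara \cite{assafmcnamara} and by T.~Imamura,
M.~Mucciconi and T.~Sasamoto \cite{ims}. In the non-skew case, the number of
bumps was expressed in terms of the shape by D.~Romik \cite{romik} and by
M.~Dukes and A.~Mullins \cite{dukesmullins}.

The paper is arranged as follows:
\begin{itemize}
\item Sections~\ref{sec:prel} and~\ref{sec:skewrs} fix the notation
  and describe the algorithm.
\item Section~\ref{sec:results} states Sj\"ostrand's two theorems.
\item Section~\ref{sec:mainproof} contains the new proof of the main one,
  and section~\ref{sec:inoutproof} deduces the other.
\item Section~\ref{sec:future} mentions some questions.
\end{itemize}

\section{Preliminaries\label{sec:prel}}
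\noindent
Our notation follows \cite{sjo2}. A partition $\lambda$ is identified with
its set of cells $(r,c)$, $1\le c\le\lambda_r$, the rows being numbered
$1,2,\ldots$ from the top. We write $|\lambda|$ for the number of cells, and
$\lambda/\mu\vd n$ if $\mu\subseteq\lambda$ and $|\lambda|-|\mu|=n$. Put
$$v(\lambda)=\lambda_2+\lambda_4+\cdots,$$
the number of cells in even rows. Looking at one column at a time, we see that
this is also the largest number of disjoint vertical dominoes in $\lambda$.

A {\em tableau} $T$ of shape $\lambda/\mu$ fills the cells of $\lambda$
outside $\mu$ with distinct positive integers, increasing along rows and down
columns. It is {\em standard} if its set of entries is $[n]=\{1,\ldots,n\}$ for
some $n\ge0$. Its {\em word} $w(T)$ lists the rows from top to bottom, each
from left to right. A word of distinct numbers has {\em sign} $+1$ or $-1$
according as it has an even or odd number of inversions, and
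$\sgn T=\sgn w(T)$. The sign-imbalance $I_{\lambda/\mu}$ is the sum of
$\sgn T$ over the standard tableaux of shape $\lambda/\mu$.

If $\sigma\in S_n$ is written in two-line form with its columns in any order,
with top line $a$ and bottom line $b$, then $b=\sigma\circ a$ and hence
\begin{equation}\label{eq:twoline}
  \sgn\sigma=\sgn a\,\sgn b.
\end{equation}

A {\em partial $n$-permutation} is a two-line array
$\pi=\pair{i_1\cdots i_h}{j_1\cdots j_h}$ of elements of $[n]$, whose top line
$\hat\pi$ is strictly increasing and whose bottom line $\check\pi$ has no
repetitions. Its completion $\bar\pi\in S_n$ sends each $i_t$ to $j_t$ and is
increasing on the rest of $[n]$.

\section{The skew RS-correspondence\label{sec:skewrs}}
\noindent
To {\em insert} a number $x$ into a row of a tableau, look for the smallest
entry $y>x$ of that row. If there is one, put $x$ in its place and insert $y$
into the next row; this is a {\em bump}. If there is none, lengthen that row of
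the outer shape by a new cell, put $x$ there, and stop.

Fix a positive integer $n$ and a partition $\alpha$. Call $(\pi,T,U)$ an
{\em input} if $\pi$ is a partial $n$-permutation, $T$ and $U$ are tableaux of
a common shape $\alpha/\mu$ for some $\mu$, and the entries of $T$ and of $U$
are the elements of $[n]$ missing from $\check\pi$ and from $\hat\pi$,
respectively. Starting with $P_0=T$, step $k=1,\ldots,n$ of the algorithm
turns $P_{k-1}$ into $P_k$ in one of two ways:
\begin{itemize}
\item {\em External insertion.} If $\pair{k}{x}$ is a column of $\pi$,
  insert $x$ into row $1$.
\item {\em Internal insertion.} If $U$ has $k$ in the cell $(r,c)$, remove
  that cell from $P_{k-1}$, so that it joins the inner shape, and insert the
  number $x$ it held into row $r+1$.
\end{itemize}
The output is $P=P_n$ together with the tableau $Q$ that has $k$ in the cell
created at step $k$.

\begin{theo}[Sagan and Stanley \cite{saganstanley}; 1990]\label{th:ss}
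  The map $(\pi,T,U)\mapsto(P,Q)$ is a bijection from the inputs to the pairs
  of standard tableaux of a common shape $\lambda/\alpha\vd n$, where
  $\lambda$ varies.
\end{theo}

\section{The results\label{sec:results}}
\noindent
The main theorem is Theorem~4.2 of \cite{sjo2}.
\begin{theo}[Sj\"ostrand; 2005]\label{th:main}
  Suppose $(\pi,T,U)\mapsto(P,Q)$, where $T$ and $U$ have shape $\alpha/\mu$
  and $P$ and $Q$ have shape $\lambda/\alpha$. Then
  $$(-1)^{v(\lambda)}\sgn P\,\sgn Q
  =(-1)^{|\alpha|}(-1)^{v(\mu)+|\mu|}\sgn T\,\sgn U\,\sgn\bar\pi.$$
\end{theo}
\noindent
For $\alpha=\emptyset$ this is the formula
$\sgn\pi=(-1)^{v(\lambda)}\sgn P\,\sgn Q$ of \cite{reifegerste} and
\cite{sjo1}. Summing over all inputs gives Theorem~4.4 of \cite{sjo2}:
\begin{theo}[Sj\"ostrand; 2005]\label{th:inout}
  For a partition $\alpha$, put
  $D_m=\sum_{\alpha/\mu\vd m}(-1)^{v(\mu)}I_{\alpha/\mu}^2$.
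  Then for every $n\ge1$,
  $$\sum_{\lambda/\alpha\vd n}(-1)^{v(\lambda)}I_{\lambda/\alpha}^2=
  \begin{cases}
    D_n & \text{if $n$ is even,}\\
    D_{n-1}-D_n & \text{if $n$ is odd.}
  \end{cases}$$
\end{theo}

\section{The proof of the main theorem\label{sec:mainproof}}
\begin{proof}[Proof of Theorem~\ref{th:main}]
  We run the algorithm with $n$ cups, labelled $1,\ldots,n$, each holding one
  number. If $k$ is an entry of $U$, cup $k$ starts in the cell of that entry
  and holds the number that $T$ has there. If $\pair{k}{x}$ is a column of
  $\pi$, cup $k$ starts in an extra row $0$ above the diagram and holds $x$.

  At step $k$, lift cup $k$ and carry it down one row at a time. Where the
  algorithm bumps, exchange its content with that of the cup standing in the
  bumped cell. Where the algorithm creates a new cell, set it down.

  A cup moves only at its own step, and the cups waiting in row $0$ are not
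  disturbed. So, by induction on $k$, the carried cup always holds the number
  being inserted, and after step $k$ the contents of the cups below row $0$ form
  $P_k$. In the end the contents form $P$ and the labels form $Q$.

  At any moment, let $\sigma\in S_n$ send each $k$ to the content of cup $k$.
  A bump multiplies $\sigma$ by a transposition, and moving a cup does not
  change $\sigma$. The first and last values of $\sigma$ have the two-line forms
  $$\begin{pmatrix}\hat\pi & w(U)\\ \check\pi & w(T)\end{pmatrix}
  \qquad\text{and}\qquad
  \begin{pmatrix}w(Q)\\ w(P)\end{pmatrix}.$$
  Sorting each of the blocks $w(U)$ and $w(T)$ increasingly turns the first
  array into $\bar\pi$, and multiplies the signs of its lines by $\sgn U$ and
  $\sgn T$. Hence, by~\eqref{eq:twoline},
  \begin{equation}\label{eq:sign}
    \sgn P\,\sgn Q=(-1)^N\sgn T\,\sgn U\,\sgn\bar\pi,
  \end{equation}
  where $N$ is the total number of bumps.

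  A cup carried from row $r$ to row $s$ causes one bump in each of the $s-1-r$
  rows in between. The cups start in the cells of $\alpha/\mu$ and in row $0$,
  and they end in the cells of $\lambda/\alpha$. Therefore
  \begin{equation}\label{eq:bumps}
    N=\sum_{(s,c)\in\lambda/\alpha}(s-1)\;-\sum_{(r,c)\in\alpha/\mu}r.
  \end{equation}
  Modulo $2$, the first sum counts the cells of $\lambda/\alpha$ in even rows
  and the second counts the cells of $\alpha/\mu$ in odd rows, so
  \begin{align*}
    N&\equiv\bigl(v(\lambda)-v(\alpha)\bigr)
    -\bigl(|\alpha|-|\mu|-v(\alpha)+v(\mu)\bigr)\\
    &\equiv v(\lambda)+|\alpha|+v(\mu)+|\mu|\pmod 2.
  \end{align*}
  With this, \eqref{eq:sign} is the theorem.
\end{proof}

\noindent
{\bf Example.}
Let $n=4$, $\alpha=(2,1)$, $\mu=(1)$, $\pi=\pair{1\,3}{1\,4}$, $w(T)=32$ and
$w(U)=24$. In the table, $x_k$ stands for cup $k$ holding $x$, and dots mark
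the inner shape.
$$
\begin{array}{c|cc|cc|cc|ccc|ccc}
  \text{row} & \multicolumn{2}{c|}{\text{start}}
  & \multicolumn{2}{c|}{\text{step 1}} & \multicolumn{2}{c|}{\text{step 2}}
  & \multicolumn{3}{c|}{\text{step 3}} & \multicolumn{3}{c}{\text{step 4}}\\
  \hline
  0 & 1_1 & 4_3 & & 4_3 & & 4_3 & & & & & & \\
  \hline
  1 & \cdot & 3_2 & \cdot & 1_2 & \cdot & \cdot
    & \cdot & \cdot & 4_3 & \cdot & \cdot & 4_3\\
  2 & 2_4 & & 2_4 & 3_1 & 1_4 & 3_1 & 1_4 & 3_1 & & \cdot & 3_1 & \\
  3 & & & & & 2_2 & & 2_2 & & & 1_2 & & \\
  4 & & & & & & & & & & 2_4 & & \\
  \hline
  \sigma & \multicolumn{2}{c|}{1342} & \multicolumn{2}{c|}{3142}
  & \multicolumn{2}{c|}{3241} & \multicolumn{3}{c|}{3241}
  & \multicolumn{3}{c}{3142}
\end{array}
$$
Steps 1, 2 and 4 have one bump each, and \eqref{eq:bumps} gives
$N=(0+1+2+3)-(1+2)=3$. Here $w(P)=4312$, $w(Q)=3124$ and $\bar\pi=1243$, so
both sides of \eqref{eq:sign} equal $-1$.

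\section{The proof of Theorem~\ref{th:inout}\label{sec:inoutproof}}
\noindent
As in \cite{sjo2}, we sum the main theorem and cancel terms by a
sign-reversing involution. It is a little shorter to work with the partial
permutations themselves.
\begin{proof}[Proof of Theorem~\ref{th:inout}]
  Fix a partial $n$-permutation $\pi$ with $h$ columns and a shape
  $\alpha/\mu\vd n-h$. The sets of entries of $T$ and $U$ are then prescribed,
  and signs depend only on the relative order of entries, so the sum of
  $\sgn T\,\sgn U$ over all choices is $I_{\alpha/\mu}^2$.
  Theorems~\ref{th:ss} and~\ref{th:main} thus give
  $$\sum_{\lambda/\alpha\vd n}(-1)^{v(\lambda)}I_{\lambda/\alpha}^2
  =\sum_{h=0}^n(-1)^{n-h}c_hD_{n-h},$$
  where $c_h$ is the sum of $\sgn\bar\pi$ over all $\pi$ with $h$ columns.

  Clearly $c_0=1$. For $h\ge2$, exchanging the first two entries of $\check\pi$
  reverses the sign of $\bar\pi$, so $c_h=0$. If $\pi=\pair{i}{j}$, then
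  $\bar\pi$ is a cycle of length $|i-j|+1$ and has sign $(-1)^{i+j}$. Hence
  $c_1=\bigl(\sum_{i=1}^n(-1)^i\bigr)^2$, which is $0$ for even $n$ and $1$ for
  odd $n$.
\end{proof}

\section{Future research\label{sec:future}}
\noindent
The proof of Theorem~\ref{th:main} never asks which entry of a row is bumped.
It only needs that an insertion descends one row at a time, with one exchange
in every row it passes. Sign formulas are also known for the domino
RS-correspondences, by T.~Pietraho \cite{pietraho}, and for the affine one, by
M.~Chmutov, J.~B.~Lewis and P.~Pylyavskyy \cite{clp}. Those algorithms do not
have this simple form, and it would be interesting to know whether their sign
formulas can also be obtained by counting exchanges.

\end{document}
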